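\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{question}[lemma]{Question}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\BAR}{Bar}
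\DeclareMathOperator{\Harr}{Harr}

\title[The cohomology of spaces of irreducible hypersurfaces]{Euler products and the cohomology of spaces of irreducible hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Unique factorization writes the generating function of all polynomials as an Euler product over the irreducible ones. We lift this product to homology and use it to compute every rational Betti number of the space of irreducible hypersurfaces of degree $d$ in $\PP^n$, for all $d$ and $n$. The answer is a free graded Lie algebra on three explicit families of generators. Letting $n$ grow determines the stable cohomology whose existence was proved by Weiyan Chen, together with the exact stable range. Letting $d$ grow reveals a sequence of secondary and higher stability phenomena. We also treat real polynomials and prime divisors on varieties of Picard rank one, and we bound from below the number of equations needed to detect reducibility.
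\end{abstract}

\maketitle

\section{Introduction}
\stepcounter{subsection}
Let $P_d$ be the projective space of complex forms of degree $d$ in $n+1$ variables. Its dimension is
\[
M_d=\binom{n+d}{n}-1.
\]
The irreducible forms make up an open subset $\Irr_d=\Irr_{d,n}$ of $P_d$. For $d\geq2$, dehomogenizing identifies it with the space of irreducible polynomials of degree $d$ in $n$ variables, up to scalars.

Irreducible polynomials in several variables have been counted over finite fields since the work of Carlitz \cite{Carlitz}, but much less is known about the topology of $\Irr_{d,n}$. Chen \cite{Chen} proved that its homology stabilizes as $d\to\infty$, and that its compactly supported rational cohomology stabilizes as $n\to\infty$. The first limit is the homology of $\CC\PP^\infty$. He computed the second only for small $d$, and to our knowledge it has remained unknown in general. In this paper we compute the rational cohomology of $\Irr_{d,n}$ for every $d$ and $n$, stable or not.

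It pays to consider all degrees together. The monoid $\coprod_d P_d$ is freely generated by the irreducible forms, and taking Euler characteristics gives
\begin{equation}\label{eq:euler}
\frac{1}{(1-t)^{n+1}}=\sum_{d\geq0}\chi(P_d)\,t^d=\prod_{d\geq1}(1-t^d)^{-\chi_c(\Irr_d)}.
\end{equation}
Thus $\chi_c(\Irr_d)=0$ for $d\geq2$, and all of the cohomology is hidden by cancellation. To recover it we follow a strategy that Bibby and Gadish \cite{BG} developed for orbit configuration spaces. They lift a product formula for Euler characteristics to a page of a spectral sequence, plot the generators by slope, and factor out one at a time the actions of the generators found at corners of this plot.

Our first result is the required lift of \eqref{eq:euler}. Multiplication of forms makes $A=\bigoplus_d\Ho_*(P_d;\QQ)$ into a commutative algebra, and $\Sym$ denotes the free graded-commutative algebra.

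\begin{introthm}[\textbf{Euler product in homology}]\label{thm:A}
There is an isomorphism of graded vector spaces
\[
\bigotimes_{d\geq1}\Sym\left(\Ho^{BM}_*(\Irr_d;\QQ)[1]\right)\cong\Tor^A(\QQ,\QQ).
\]
\end{introthm}

The unknown spaces appear here as the factors, while the product is computable. Indeed, very little of $A$ survives once two classes of linear forms have been factored out. This leads to the main theorem. In its statement, the signs in a graded Lie algebra are governed by the grading that we call the index.

\begin{introthm}[\textbf{All Betti numbers}]\label{thm:B}
Fix $n\geq1$, and let $L=\bigoplus L_{d,j}$ be the free graded Lie algebra over $\QQ$ on the following generators.
\[
\begin{array}{c|c|c|l}
\text{generator}&\text{degree }d&\text{index }j&\text{range}\\ \hline
a_i&1&2i+1&0<i<n\\
b_{e,i}&e&2i+1&e\geq2,\quad M_{e-1}+n<i\leq M_e\\
c_{e,i}&e+1&2i+2&e\geq2,\quad M_{e-1}+n<i\leq M_e
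\end{array}
\]
Then for all $d\geq2$ and all $m$ there is an isomorphism of vector spaces
\[
\Ho^m_c(\Irr_{d,n};\QQ)\cong L_{d,m+1}.
\]
Explicitly, $\sum_m(-1)^m\dim\Ho_c^m(\Irr_{d,n};\QQ)\,s^{m+1}$ is the coefficient of $t^d$ in $\sum_{r\geq1}\frac{\mu(r)}{r}\log G(t^r,s^r)$, where $\mu$ is the M\"obius function and
\[
G(t,s)=1+t\sum_{0<i<n}s^{2i+1}+(1-ts)\sum_{e\geq2}t^e\sum_{M_{e-1}+n<i\leq M_e}s^{2i+1}.
\]
\end{introthm}

Since $\Irr_d$ is smooth, Poincar\'e duality converts this into ordinary homology. Theorem \ref{thm:general} is a more general version. It includes the Hodge weights, and it applies to prime divisors on any smooth projective variety whose Picard group is generated by a line bundle with at least two independent sections.

\subsection{Stability in the number of variables}
As $n$ grows, the generators $b_{e,i}$ and $c_{e,i}$ move off to infinity and only the $a_i$ remain. This determines the limit in Chen's second theorem.

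\begin{introthm}[\textbf{Stable cohomology and exact range}]\label{thm:C}
Let $d\geq2$, and define integers $\beta_m(d)$ by
\[
\sum_m\beta_m(d)\,s^m=\frac{s^{3d-1}}{d}\sum_{r\mid d}\frac{(-1)^{d+d/r}\mu(r)}{(1-s^{2r})^{d/r}}.
\]
For every $n\geq2$, the dimension of $\Ho^m_c(\Irr_{d,n};\QQ)$ is $\beta_m(d)$ when $m<2n+3d-3$, and is $\beta_m(d)-1$ when $m=2n+3d-3$.
\end{introthm}

Hyde \cite{Hyde1} found that the number of irreducible polynomials over $\mathbb{F}_q$ converges $q$-adically as $n\to\infty$, to a limit expressed through a necklace polynomial. Theorem \ref{thm:C} is a cohomological counterpart. Necklaces appear in it because they count the dimensions of a free Lie algebra.

\subsection{Secondary and higher stability in the degree}
Now fix $n$ and let $d$ grow. The reducible forms have codimension
\[
\lambda_d=M_d-M_{d-1}-n
\]
in $P_d$, which is of order $d^{n-1}$. Chen's first theorem describes the homology in degrees up to about $2\lambda_d$. Beyond that point we find further stable families, one for each possible degree $k$ of a small factor.

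Let $w(t,y)=\sum t^dy^j$, summed over the generators in Theorem \ref{thm:B}, and define polynomials $\Theta_k$ by
\[
\sum_{k\geq0}\Theta_k(y)\,t^k=\frac{1+ty}{1-w(t,y)}.
\]
They depend on $n$ but not on $d$. For instance, $\Theta_0=1$ and $\Theta_1=y+y^3+\dots+y^{2n-1}$.

\begin{introthm}[\textbf{Higher stability}]\label{thm:D}
Let $n,d\geq2$ and $h=\lfloor d/2\rfloor$. For $j\leq2M_d-2dM_h/h-d$, the dimension of $\Ho_j(\Irr_{d,n};\QQ)$ is the coefficient of $y^j$ in
\[
\sum_{0\leq k<d/2}y^{2(M_d-M_{d-k})}\cdot\frac{1-y^{2\lambda_{d-k}}}{1-y^2}\cdot\Theta_k(y^{-1}).
\]
\end{introthm}

The term $k=0$ is a truncation of the homology of $\CC\PP^\infty$. The range of the theorem is of order $d^n$, and asymptotically it covers a fraction $1-2^{1-n}$ of the real dimension of $\Irr_d$.

\subsection{Real polynomials}
Let $\Irr_{d,n}(\RR)\subseteq\RR\PP^{M_d}$ be the set of real forms that are irreducible over $\RR$. Hyde \cite{Hyde2} computed its compactly supported Euler characteristic. We refine this to Betti numbers.

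\begin{introthm}[\textbf{Real Betti numbers}]\label{thm:E}
Let $n\geq2$. For each $e\geq1$ with $M_e$ odd, take a generator $b_e$ of degree $e$ and index $M_e+1$, and a generator $c_e$ of degree $e+1$ and index $M_e+2$. Let $L^\RR$ be the free graded Lie algebra on these generators. Then for all $d\geq2$ and all $m$,
\[
\Ho^m_c(\Irr_{d,n}(\RR);\QQ)\cong L^\RR_{d,m+1}.
\]
\end{introthm}

\subsection{Relation to previous work}
Euler products have long been used to count irreducible polynomials \cite{Wan,GVZ,Hyde1}, and Asvin G and O'Desky \cite{GO} used one to compute the class of $\Irr_{d,n}$ in a Grothendieck ring. Such invariants are alternating sums, and they do not determine Betti numbers. Chen \cite{Chen} worked with the spectral sequence of the stratification by factorization type. Its first page involves the unknown spaces $\Irr_e$, and its differentials are hard to control. We use instead a resolution all of whose terms are products of projective spaces.

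The ingredients have the following sources.
\begin{itemize}
\item The plan of the proof is taken from \cite{BG}, including the generation locus and the successive factoring out of actions. No theorem of that paper is needed.
\item Our resolution is modeled on those of Getzler \cite{Getzler} and Petersen \cite{Petersen} for configuration spaces. Viewing the generators of a monoid as its derived indecomposables is also a familiar idea; see \cite{GKRW}.
\item The algebraic tools in \S\ref{sec:algebra} are classical.
\end{itemize}
What is new is their application to the monoid of hypersurfaces, the description of $A$ in \S\ref{sec:locus} that makes the computation possible, and the resulting theorems. All of our results concern rational coefficients, and we make no claim about torsion.

\subsection{Conventions}\label{conventions}
Homology and cohomology have coefficients in $\QQ$. We work with a graded ring $S=\bigoplus_{d\geq0}S_d$ in one of two settings.
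\begin{itemize}
\item In the \emph{complex setting}, $S$ is a unique factorization domain with $S_0=\CC$, each $S_d$ is finite-dimensional, and $\dim S_1=n+1\geq2$.
\item In the \emph{real setting}, $S=\RR[x_0,\dots,x_n]$ with $n\geq2$.
\end{itemize}
In both, $P_d$ is the projective space of lines in $S_d$ and $M_d=\dim S_d-1$, so that $M_0=0$ and $M_1=n$. For $d\geq1$ we write $\Irr_d\subseteq P_d$ for the set of irreducible elements and $\Red_d$ for its complement.

The complex setting includes the ring $\bigoplus_d\Ho^0(X,dH)$ whenever $X$ is a smooth projective variety with $\operatorname{Pic}X=\mathbb{Z}H$ and $h^0(H)\geq2$. There $\Irr_d$ is the set of prime divisors in $|dH|$. Examples are Grassmannians and K3 surfaces of Picard rank one.

Vector spaces carry up to three gradings: the \emph{degree} $d$, the \emph{grade} $q$ (homological dimension in a space), and the \emph{length} $k$ (position in a resolution). The \emph{index} is $q+k$, and its parity governs the Koszul sign rule. All our graded spaces are finite-dimensional in each degree, and we set
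\[
|V|=\sum\dim V_{d,q,k}\,t^dy^qz^k.
\]

\subsection{Outline of this paper}
\S\ref{sec:algebra} collects the algebra that we need. \S\ref{sec:geometry} constructs the factorization spectral sequence, shows that it collapses, and proves Theorem \ref{thm:A}. \S\ref{sec:betti} computes the product and proves Theorems \ref{thm:B} and \ref{thm:E}. Finally, \S\ref{sec:stability} proves Theorems \ref{thm:C} and \ref{thm:D} and gives an application to the equations of $\Red_d$.

\section{Generating functions of graded algebras}\label{sec:algebra}

\subsection{Exponentials and free Lie algebras}\label{sec:exp}
Let $V$ be a graded vector space concentrated in positive degrees. The degree $d$ part of $\Sym V$ is the sum of $V_d$ and a space built from lower degrees. By induction on $d$, the series $|\Sym V|$ therefore determines $|V|$.

For an explicit inversion, let $\|V\|(t,s)=\sum(-1)^j\dim V_{d,j}\,t^ds^j$, where $j$ is the index. Then
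\[
\|\Sym V\|=\prod_{d,j}(1-t^ds^j)^{-(-1)^j\dim V_{d,j}}.
\]
Taking logarithms and applying M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\|V\|(t,s)=\sum_{r\geq1}\frac{\mu(r)}{r}\log\|\Sym V\|(t^r,s^r).
\end{equation}

The enveloping algebra of the free graded Lie algebra $\Lie(W)$ is the tensor algebra $T(W)$. By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{eq:pbw}
|\Sym\Lie(W)|=|T(W)|=\frac{1}{1-|W|}.
\end{equation}

\begin{lemma}[\textbf{Brackets with one marked letter}]\label{lem:linear}
The part of $\Lie(W'\oplus W'')$ that is linear in $W''$ is isomorphic to $T(W')\otimes W''$ as a graded vector space.
\end{lemma}
\begin{proof}
Call this part $N$. Comparing the terms linear in $W''$ on the two sides of \eqref{eq:pbw} gives $|T(W')|\cdot|N|=|T(W')|\cdot|W''|\cdot|T(W')|$.
\end{proof}

\subsection{The bar complex and its Harrison summand}
In the rest of this section an \emph{algebra} is a graded-commutative $\QQ$-algebra $A=\QQ\oplus\mm$, graded by degree and grade, with $\mm$ in positive degrees. Its bar complex $\BAR(A)$ has $\mm^{\otimes k}$ in length $k$. The differential is $\partial=\sum_{j=1}^{k-1}(-1)^j\partial_j$, where $\partial_j$ multiplies the factors in positions $j$ and $j+1$. The homology of this complex is $\Tor^A(\QQ,\QQ)$.

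We use the following standard consequence of working in characteristic zero; see \cite{Barr,GS} and \cite[\S4.5]{Loday}.

\begin{fact}[\textbf{First Eulerian idempotent}]\label{fact:euler}
There are idempotents $\varepsilon_k\in\QQ[\mathfrak{S}_k]$ for $k\geq1$, with $\varepsilon_1=1$, such that the following hold for every algebra $A$.
\begin{enumerate}
\item We have $\partial\varepsilon_k=\varepsilon_{k-1}\partial$ on $\mm^{\otimes k}$ for $k\geq2$. Hence the images of the $\varepsilon_k$ form a direct summand $\Harr(A)$ of $\BAR(A)$, the Harrison complex.
\item The shuffle product induces an isomorphism of complexes $\Sym\Harr(A)\cong\BAR(A)$. Hence
\begin{equation}\label{eq:harrison}
\Sym\Ho_*(\Harr(A))\cong\Tor^A(\QQ,\QQ).
\end{equation}
\end{enumerate}
\end{fact}

\begin{remark}[\textbf{Universality}]\label{rmk:universal}
Take $A=\QQ[\xi_1,\dots,\xi_k]$. The multilinear part of $\mm^{\otimes l}$ has the surjections $[k]\to[l]$ as a basis. Evaluating (1) on $\xi_1\otimes\dots\otimes\xi_k$ therefore shows that it is an identity between linear combinations of surjections $[k]\to[k-1]$. So (1) holds for any functor from finite sets and surjections to a $\QQ$-linear category.
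\end{remark}

\begin{example}[\textbf{Polynomial rings}]\label{ex:poly}
For $A=\QQ[\xi_1,\dots,\xi_r]$ with generators in grade $0$, the space $\Tor^A(\QQ,\QQ)$ is the exterior algebra on $\mm/\mm^2=\Ho_1(\Harr(A))$. By \eqref{eq:harrison}, the complex $\Harr(A)$ has no other homology.
\end{example}

\subsection{Factoring out an action}
For a graded $A$-module $N$ write $\Pi_A^N=|\Tor^A(N,\QQ)|$, and abbreviate $\Pi_A=\Pi_A^\QQ$. The next two lemmas are graded forms of well-known results on local rings; see \cite[\S3.3]{Avramov} and \cite{DK}. We include the short proofs.

\begin{lemma}[\textbf{Factoring out a free action}]\label{lem:free}
Let $g\in\mm\setminus\mm^2$ be a homogeneous nonzerodivisor of degree $d$ and even grade $q$. Then $\Pi_A=(1+zt^dy^q)\,\Pi_{A/gA}$.
\end{lemma}
\begin{proof}
Let $\bar A=A/gA$, with maximal ideal $\bar\mm$. Since $g$ is a nonzerodivisor on both $A$ and $\mm$, a minimal free resolution of $\mm$ over $A$ reduces to one of $\mm/g\mm$ over $\bar A$. The sequence
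\[
0\to\QQ g\to\mm/g\mm\to\bar\mm\to0
\]
splits, because $\QQ g$ is a direct summand of $\mm/\mm^2$. Therefore
\[
\Pi_A=1+z\Pi_A^\mm=1+zt^dy^q\,\Pi_{\bar A}+z\Pi_{\bar A}^{\bar\mm}=(1+zt^dy^q)\,\Pi_{\bar A}.\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Splitting off a trivial action}]\label{lem:trivial}
Suppose that $A=B\oplus U$, where $B$ is a subalgebra and $U\subseteq\mm$ is a graded subspace with $\mm U=0$. Then
\[
1/\Pi_A=1/\Pi_B-z|U|.
\]
\end{lemma}
\begin{proof}
Regard $B$-modules as $A$-modules through $A\to A/U=B$. Let $N$ be a $B$-module with space of minimal generators $N_0$ and first syzygy module $\Omega N\subseteq B\otimes N_0$. By minimality $U$ kills $\Omega N$. So the kernel of $A\otimes N_0\to N$ is the direct sum of $A$-modules $\Omega N\oplus(U\otimes N_0)$, and
\[
\Pi_A^N=|N_0|\,(1+z|U|\Pi_A)+z\Pi_A^{\Omega N}.
\]
Iterating gives $\Pi_A^N=\Pi_B^N(1+z|U|\Pi_A)$. Now take $N=\QQ$ and divide by $\Pi_A\Pi_B$.
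\end{proof}

\section{The factorization spectral sequence}\label{sec:geometry}

From now on $A=\bigoplus_{d\geq0}\Ho_*(P_d)$, with the product induced by multiplication in $S$.

\subsection{Ordered factorizations}
For $d,k\geq1$ let
\[
P_d^{(k)}=\coprod_{\substack{d_1+\dots+d_k=d\\ d_1,\dots,d_k\geq1}}P_{d_1}\times\dots\times P_{d_k},
\]
and let $\pi_k\colon P_d^{(k)}\to P_d$ be the multiplication map. Its fiber over $f$ is the finite set of ordered factorizations of $f$ into $k$ nonconstant factors. The image of $\pi_2$ is $\Red_d$, which is therefore closed.

A surjection $[k]\to[l]$ gives a map $P_d^{(k)}\to P_d^{(l)}$ over $P_d$, by multiplying the factors in each fiber. The sheaves $\FF^k=\pi_{k*}\QQ$ thus form a bounded complex on $P_d$,
\[
\FF^\bullet\colon\quad\FF^1\to\FF^2\to\dots\to\FF^d,
\]
with $\FF^k$ in position $k$ and differential $\sum_j(-1)^j\partial_j^*$. By Remark \ref{rmk:universal}, the Eulerian idempotents cut out a direct summand $\varepsilon\FF^\bullet$. Its first term is the constant sheaf $\QQ$.

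\begin{proposition}[\textbf{Resolving the irreducible locus}]\label{prop:resolution}
Let $\iota\colon\Irr_d\to P_d$ be the inclusion. The map $\iota_!\QQ\to\QQ=\FF^1$ induces a quasi-isomorphism $\iota_!\QQ[-1]\to\varepsilon\FF^\bullet$. In particular,
\[
\Ho_c^m(\Irr_d)\cong\mathbb{H}^{m+1}(P_d,\varepsilon\FF^\bullet).
\]
\end{proposition}
\begin{proof}
This is a map of complexes because $\FF^2$ is supported on $\Red_d$. We check it on stalks. Each $\pi_k$ is a map of compact Hausdorff spaces with finite fibers. By proper base change it has no higher direct images, and the stalk of $\FF^k$ at $f$ is the space of functions on $\pi_k^{-1}(f)$.

Write $f=f_1^{m_1}\cdots f_r^{m_r}$ with the $f_i$ irreducible and pairwise non-proportional. By unique factorization, $\pi_k^{-1}(f)$ is in bijection with the set of ordered factorizations of the monomial $\xi_1^{m_1}\cdots\xi_r^{m_r}$ into $k$ nonconstant monomials. These bijections are compatible with all surjections $[k]\to[l]$. Hence the stalk of $\varepsilon\FF^\bullet$ is dual to the part of $\Harr(\QQ[\xi_1,\dots,\xi_r])$ of multidegree $(m_1,\dots,m_r)$.

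By Example \ref{ex:poly}, this complex is acyclic unless $r=m_1=1$, that is, unless $f$ is irreducible. In that case it is a single copy of $\QQ$ in position $1$, as required.
\end{proof}

Filtering $\FF^\bullet$ by the number of factors gives the \emph{factorization spectral sequence}
\begin{equation}\label{eq:ss}
E_1^{k,q}=\Ho^q(P_d^{(k)})\ \Longrightarrow\ \mathbb{H}^{k+q}(P_d,\FF^\bullet).
\end{equation}
By the K\"unneth formula, the $E_1$-page is dual to the degree $d$ part of $\BAR(A)$. The spectral sequence of $\varepsilon\FF^\bullet$ is a direct summand of \eqref{eq:ss}, and its $E_1$-page is dual to the degree $d$ part of $\Harr(A)$.

\subsection{The algebra of hypersurfaces}
The structure of $A$ is controlled by the following inequality.

\begin{lemma}[\textbf{Convexity}]\label{lem:convex}
The sequence $M_0,M_1,M_2,\dots$ is convex. Consequently, for positive integers $d_1,\dots,d_k$ with sum $d$,
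\begin{equation}\label{eq:convex}
M_{d_1}+\dots+M_{d_k}\leq M_{d-k+1}+(k-1)n.
\end{equation}
\end{lemma}
\begin{proof}
Two linearly independent elements $f,f'\in S_1$ are non-associate primes, so they form a regular sequence. Hence
\[
M_d-2M_{d-1}+M_{d-2}=\dim(S/(f,f'))_d\geq0\qquad\text{for }d\geq2.
\]
Convexity gives $M_b-M_1\leq M_{a+b-1}-M_a$ for $a,b\geq1$. This is \eqref{eq:convex} for $k=2$, and the general case follows by induction.
\end{proof}

\begin{lemma}[\textbf{Multiplication table}]\label{lem:table}
\
\begin{enumerate}
\item In the complex setting, $A$ has a basis of classes $x_{d,i}$ of degree $d$ and grade $2i$, for $d\geq0$ and $0\leq i\leq M_d$, with
\[
x_{d,i}\,x_{d',i'}=x_{d+d',i+i'}.
\]
\item In the real setting, $A=\QQ[p]\oplus U^\RR$. Here $p$ is the class of a point of $P_1$, the space $U^\RR$ is spanned by the fundamental classes $[P_e]$ with $M_e$ odd, and $\mm U^\RR=0$.
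\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $P_d\times P_{d'}\to P_{d+d'}$ comes from a bilinear map without zero divisors, so it pulls the hyperplane class back to the sum of the two hyperplane classes. The classes of linear subspaces therefore satisfy $[\PP^i]\cdot[\PP^{i'}]=\binom{i+i'}{i}[\PP^{i+i'}]$. Set $x_{d,i}=i!\,[\PP^i]\in\Ho_{2i}(P_d)$.

(2) The rational homology of $\RR\PP^M$ is spanned by a point and, when $M$ is odd, by the fundamental class. Since $n\geq2$, we have
\begin{equation}\label{eq:gap}
M_a-M_{a-1}\geq M_2-M_1=\binom{n+1}{2}\geq n+1\qquad\text{for }a\geq2.
\end{equation}
By \eqref{eq:convex} and \eqref{eq:gap}, the product of $[P_e]$ with a class of degree $e'\geq1$ has grade strictly between $0$ and $M_{e+e'}$. It must therefore vanish.
\end{proof}

\subsection{Differentials}

\begin{proposition}[\textbf{Collapse}]\label{prop:collapse}
In both settings, the spectral sequence \eqref{eq:ss} degenerates at $E_2$.
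\end{proposition}
\begin{proof}
\emph{The complex setting.} The spaces $P_d^{(2)},P_d^{(3)},\dots$, with the face maps $\partial_j$, form a semi-simplicial smooth projective variety $Y_\bullet$ augmented to $P_d$. Up to a shift, \eqref{eq:ss} is the spectral sequence computing the cohomology of $P_d$ relative to $Y_\bullet$. By Deligne's theory this is a spectral sequence of mixed Hodge structures; see \cite[\S8]{Deligne} or \cite[Chapter 5]{PS}. The term $E_1^{k,q}$ is pure of weight $q$. For $r\geq2$ the differential $d_r$ therefore connects pure structures of the different weights $q$ and $q-r+1$, and so it vanishes.

\emph{The real setting.} All the $P_d^{(k)}$ are compact manifolds, so \eqref{eq:ss} can be computed from the double complex of singular cochains $C^q(P_d^{(k)})$. Sum these double complexes over $d$, and add a copy of $\QQ$ for $d=k=0$.

The space $P_d^{(k)}\times P_{d'}^{(l)}$ is a union of components of $P_{d+d'}^{(k+l)}$. The cross product of cochains, extended by zero, thus gives an associative product on the sum. By naturality, $\partial_j^*(\alpha\times\alpha')$ equals $\partial_j^*\alpha\times\alpha'$ for $j\leq k$ and $\alpha\times\partial_{j-k}^*\alpha'$ for $j>k$. With the usual signs we obtain a filtered differential graded algebra. The spectral sequence is therefore multiplicative. Its $E_1$-page is the cobar algebra of $A$, and its $E_2$-page is the algebra $\Ext_A(\QQ,\QQ)$.

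By Lemma \ref{lem:table}(2), $A$ is the associative algebra on $p$ and the classes $[P_e]$, modulo all quadratic monomials other than $p^2$. An algebra with quadratic monomial relations is Koszul \cite{Priddy}. Hence $E_2$ is generated by the classes of length $1$ dual to these generators, and it suffices to show that those classes are permanent cycles.

For the dual of $p$ this is clear, since $P_1^{(k)}$ is empty for $k\geq2$. The dual of $[P_e]$ lies in $E_2^{1,M_e}$, and $d_r$ sends it into a subquotient of $\Ho^{M_e-r+1}(P_e^{(r+1)})$. If $r\geq e$, then $P_e^{(r+1)}$ is empty. Otherwise \eqref{eq:convex} and \eqref{eq:gap} give
\[
\dim P_e^{(r+1)}\leq M_{e-r}+rn\leq M_e-r,
\]
so the target vanishes.
\end{proof}

\subsection{The product decomposition}
The summand of \eqref{eq:ss} belonging to $\varepsilon\FF^\bullet$ also degenerates at $E_2$. Together with Proposition \ref{prop:resolution}, this shows that $\Ho^m_c(\Irr_d)$ has a filtration whose graded pieces are dual to the spaces
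\[
I_{d,q,k}:=\Ho_k(\Harr(A))_{d,q},\qquad q+k=m+1.
\]
Combining this with \eqref{eq:harrison} proves the following, of which Theorem \ref{thm:A} is a special case.

\begin{theorem}[\textbf{Euler product}]\label{thm:product}
In both settings, $\Ho_m^{BM}(\Irr_d)\cong\bigoplus_{q+k=m+1}I_{d,q,k}$, and
\[
\bigotimes_{d\geq1}\Sym(I_d)\cong\Tor^A(\QQ,\QQ).
\]
\end{theorem}

\begin{remark}[\textbf{Weights}]\label{rmk:weights}
In the complex setting, the filtration that \eqref{eq:ss} induces on its abutment is the weight filtration, up to reindexing. The augmentation of $Y_\bullet$ factors through $\Red_d$, so the split injection
\[
\Ho_c^m(\Irr_d)=\Ho^m(P_d,\Red_d)\to\mathbb{H}^{m+1}(P_d,\FF^\bullet)
\]
is a morphism of mixed Hodge structures. By strictness, $I_{d,2i,k}$ is dual to the weight $2i$ graded piece of $\Ho_c^{2i+k-1}(\Irr_d)$, and this piece has Hodge type $(i,i)$.
\end{remark}

\section{The Betti numbers}\label{sec:betti}

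\subsection{The generation locus}\label{sec:locus}
In this subsection and the next we work in the complex setting. Following \cite[\S4.1]{BG}, assign to $x_{d,i}$ the slope $i/d$, and call the set of slopes of the algebra generators the \emph{generation locus}.

By \eqref{eq:convex}, the generators of $A$ are the classes $x_{1,0},\dots,x_{1,n}$ of linear forms, together with the basis of
\[
U=\operatorname{span}\{x_{e,i}\mid e\geq2,\ M_{e-1}+n<i\leq M_e\}.
\]
The linear forms contribute the slopes $0,1,\dots,n$. Every other generator has slope greater than $n$, since $M_{e-1}+n\geq en$. The linear part of the locus thus has two corners,
\[
g=x_{1,n}\qquad\text{and}\qquad p=x_{1,0}.
\]
Up to a scalar these are the fundamental class of $P_1$ and the class of a point. We factor out $g$ first. Doing so separates the slopes below $n$ from those above, and the latter then act trivially.

\begin{lemma}[\textbf{Factoring out the two corners}]\label{lem:corners}
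\
\begin{enumerate}
\item The class $g$ is a nonzerodivisor on $A$, and $A/gA=B\oplus U$. Here $B$ is a subalgebra with basis $1$ and the $x_{d,i}$ for $d\geq1$ and $0\leq i<n$, and $U$ is killed by the maximal ideal.
\item The class $p$ is a nonzerodivisor on $B$, and $B/pB=\QQ\oplus V$. Here $V$ is spanned by $x_{1,1},\dots,x_{1,n-1}$, and $V^2=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:table}(1), $A$ is a subring of a polynomial ring in two variables, so $g$ is a nonzerodivisor. For $d\geq1$, the class $x_{d,i}$ lies in $gA$ exactly when $0\leq i-n\leq M_{d-1}$. The remaining basis elements are those listed for $B$ and $U$.

Consider a product $x_{d,i}x_{d',i'}$ with $d,d'\geq1$. By \eqref{eq:convex}, we always have $i+i'\leq M_{d+d'-1}+n$. Therefore
\[
x_{d,i}x_{d',i'}\in gA\iff i+i'\geq n.
\]
It follows that $B$ is closed under multiplication in $A/gA$. It also follows that $U$ is killed by the maximal ideal, because its basis elements have $i>n$. This proves (1).

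Multiplication by $p$ sends $x_{d,i}$ to $x_{d+1,i}$, so it is injective on $B$. Its image is spanned by $p$ and all basis elements of degree at least $2$. This proves (2).
\end{proof}

\subsection{Complex polynomials}
Let $W$ be the graded vector space with the following basis, where the triples record degree, grade and length:
\[
a_i\colon(1,2i,1),\qquad b_{e,i}\colon(e,2i,1),\qquad c_{e,i}\colon(e+1,2i,2).
\]
The ranges of $e$ and $i$ are as in Theorem \ref{thm:B}, with $M_d=\dim S_d-1$. Thus
\[
|W|=z|V|+z(1+zt)|U|.
\]

\begin{theorem}[\textbf{Cohomology of the irreducible locus}]\label{thm:general}
In the complex setting, $I_{d,q,k}\cong\Lie(W)_{d,q,k}$ for all $d\geq2$. Hence $\Ho_c^m(\Irr_d)$ is isomorphic to the part of $\Lie(W)$ of degree $d$ and index $m+1$, with the grade recording the Hodge weight.
\end{theorem}
\begin{proof}
We apply Lemmas \ref{lem:trivial} and \ref{lem:free} alternately to the algebras of Lemma \ref{lem:corners}. First,
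\[
\Pi_{B/pB}=\frac{1}{1-z|V|},\qquad\text{so}\qquad\Pi_B=\frac{1+zt}{1-z|V|}.
\]
Next,
\[
\frac{1}{\Pi_{A/gA}}=\frac{1-z|V|}{1+zt}-z|U|=\frac{1-|W|}{1+zt},
\qquad\text{so}\qquad
\Pi_A=\frac{(1+zt)(1+zty^{2n})}{1-|W|}.
\]
The classes $g$ and $p$ have degree $1$, so they are not products, as Lemma \ref{lem:free} requires.

Let $C$ be spanned by two elements of tridegrees $(1,0,1)$ and $(1,2n,1)$. Both have odd index, so by \eqref{eq:pbw} the last formula says that $\Pi_A=|\Sym(C\oplus\Lie(W))|$. On the other hand, $\Pi_A=|\Sym I|$ by Theorem \ref{thm:product}. Since $|\Sym I|$ determines $|I|$, we get $|I|=|C|+|\Lie(W)|$. As $C$ lies in degree $1$, the first claim follows. The second follows from Theorem \ref{thm:product} and Remark \ref{rmk:weights}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $S=\CC[x_0,\dots,x_n]$ in Theorem \ref{thm:general}. The explicit formula follows from \eqref{eq:mobius} and \eqref{eq:pbw}, because $G=1-\|W\|$.
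\end{proof}

\begin{example}[\textbf{Plane curves}]
For $n=2$ the dimensions $M_1,\dots,M_4$ are $2,5,9,14$. Write $a=a_1$, $b=b_{2,5}$ and $c=c_{2,5}$. The table gives a basis of $L$ in low degrees, and the resulting Poincar\'e polynomial of the ordinary homology of $\Irr_d$.
\[
\begin{array}{c|l|l}
d&\text{basis}&\text{Poincar\'e polynomial}\\ \hline
2&b,\ [a,a]&1+y^5\\
3&b_{3,8},\ b_{3,9},\ c,\ [a,b]&1+y^2+y^5+y^7\\
4&b_{4,i}\ (12\leq i\leq14),\ \ c_{3,i},\ [a,b_{3,i}]\ (i=8,9),&1+y^2+y^4+2y^7+2y^9\\
&[b,b],\ [a,c],\ [a,[a,b]]&\quad{}+y^{11}+y^{12}+y^{14}
\end{array}
\]
The first row is the rational homology of $\mathrm{PGL}_3/\mathrm{PO}_3$, the space of smooth conics. The weights in the second row give the polynomial $q^9+q^8-q^6-q^5$. This agrees with the count $|\mathrm{PGL}_3(\mathbb{F}_q)|\,(q+1+\frac{1}{q-1})$ of smooth, nodal and cuspidal cubics.
\end{example}

\subsection{Real polynomials}

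\begin{proof}[Proof of Theorem \ref{thm:E}]
We have $\Pi_{\QQ[p]}=1+zt$. By Lemmas \ref{lem:table}(2) and \ref{lem:trivial},
\[
\Pi_A=\frac{1+zt}{1-z(1+zt)|U^\RR|}.
\]
The series $z(1+zt)|U^\RR|$ enumerates the generators $b_e$ and $c_e$, which have grade $M_e$ and lengths $1$ and $2$ respectively. So $\Pi_A=|\Sym(C\oplus L^\RR)|$, where $C$ is now spanned by one element of tridegree $(1,0,1)$. We conclude from Theorem \ref{thm:product} as before.
\end{proof}

\section{Stability and other consequences}\label{sec:stability}

Throughout this section $S=\CC[x_0,\dots,x_n]$ with $n\geq2$, and $L$ is as in Theorem \ref{thm:B}. The inequality \eqref{eq:gap} holds here as well.

\subsection{Letting the number of variables grow}
In $L$ the generator of least slope (index divided by degree) is $a_1$, with slope $3$. We measure all other classes against it. Define the \emph{excess} of an element of degree $d$ and index $j$ to be $j-3d$. This is additive under brackets.

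\begin{proof}[Proof of Theorem \ref{thm:C}]
The generator $a_i$ has excess $2i-2$. By \eqref{eq:gap} we have $M_{e-1}\geq n+3(e-2)$, so the generators $b_{e,i}$ and $c_{e,i}$ have $i\geq2n+3e-5$. Their excess is therefore at least
\[
2i-1-3e\geq4n+3e-11\geq4n-5>2n-2.
\]

Let $L^\infty$ be the free graded Lie algebra on $a_i$ for all $i\geq1$. No generator has negative excess, so $L$ and $L^\infty$ agree in excess less than $2n-2$. In excess exactly $2n-2$, they differ only by the brackets in $L^\infty$ that contain one letter $a_n$ and otherwise only letters $a_1$. By Lemma \ref{lem:linear}, these span a line in each degree $d$. Excess $2n-2$ corresponds to $m=2n+3d-3$.

It remains to compute the dimensions of $L^\infty$. By \eqref{eq:mobius} and \eqref{eq:pbw},
\[
\sum_m(-1)^m\dim L^\infty_{d,m+1}\,s^{m+1}
=[t^d]\sum_{r\geq1}\frac{\mu(r)}{r}\log\left(1+\frac{t^rs^{3r}}{1-s^{2r}}\right)
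=\frac{s^{3d}}{d}\sum_{r\mid d}\frac{(-1)^{d/r-1}\mu(r)}{(1-s^{2r})^{d/r}}.
\]
Only terms with $m\equiv d-1\pmod 2$ occur. Hence $\dim L^\infty_{d,m+1}=\beta_m(d)$.
\end{proof}

\begin{remark}[\textbf{The first stable class}]
Since $a_1$ has odd index, $[a_1,a_1]$ is nonzero, but all longer brackets in $a_1$ alone vanish. So the first stable class lies in $\Ho_c^5$ when $d=2$, and in $\Ho_c^{3d+1}$ when $d\geq3$. For example, $\beta_{11}(4)=0$ and $\beta_{13}(4)=1$. When comparing with the stratification by factorization type, note that the class in $\Ho_c^5(\Irr_2)$ is odd, so that its symmetric square is zero.
\end{remark}

\subsection{Letting the degree grow}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Poincar\'e duality and Theorem \ref{thm:B}, $\Ho_j(\Irr_d)$ is isomorphic to the part of $L$ of degree $d$ and index $2M_d+1-j$. Call $b_{e,i}$ and $c_{e,i}$ \emph{large} if $e>d/2$. A bracket of degree $d$ contains at most one large letter.

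By convexity, $M_e/e$ is nondecreasing in $e$. So every generator that is not large has index at most $2M_h/h+1$ times its degree. A bracket of degree $d$ with no large letter thus has index at most $2dM_h/h+d$. It contributes only to $j>2M_d-2dM_h/h-d$, which is outside the stated range.

Now consider brackets with one large letter, and write $e=d-k$ with $0\leq k<d/2$. The other letters have total degree $k$ if the large letter is $b_{e,i}$, and $k-1$ if it is $c_{e,i}$. In either case none of them can be large. By Lemma \ref{lem:linear}, the brackets containing $b_{e,i}$ or $c_{e,i}$ are enumerated by index by
\[
y^{2i+1}\,[t^k]\frac{1+ty}{1-w(t,y)}=y^{2i+1}\,\Theta_k(y).
\]
They contribute $y^{2(M_d-i)}\Theta_k(y^{-1})$ to the Poincar\'e polynomial. Summing over the $\lambda_e$ values $i=M_e,M_e-1,\dots,M_e-\lambda_e+1$, and then over $k$, gives the formula.
\end{proof}

\subsection{Equations for reducibility}
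Noether \cite{Noether} showed that reducibility of a form is detected by the vanishing of finitely many polynomials in its coefficients. As for any closed subset of $\PP^{M_d}$, some $M_d+1$ equations suffice. The codimension gives only the lower bound $\lambda_d$, of order $d^{n-1}$.

Cohomology of the complement gives a better bound, as it does for determinantal varieties \cite{BS}. Here it shows that for fixed $n$ the trivial upper bound is asymptotically correct.

\begin{corollary}[\textbf{Number of equations}]
Let $d\geq3$, and suppose that $\Red_d\subset P_d$ is the common zero set of $N$ homogeneous polynomials. Then $N\geq M_d-3d$ if $n\geq3$, and $N\geq M_d-3d-1$ if $n=2$.
\end{corollary}
\begin{proof}
The variety $\Irr_d$ is covered by $N$ affine open sets, whose intersections are also affine. An affine variety of dimension $M_d$ has no cohomology above degree $M_d$. By the Mayer--Vietoris spectral sequence, $\Ho^j(\Irr_d)=0$ for $j\geq M_d+N$. By Poincar\'e duality, $N\geq M_d-m+1$ whenever $\Ho_c^m(\Irr_d)\neq0$.

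By Lemma \ref{lem:linear}, when $n\geq3$ there is a nonzero bracket of $a_2$ with $d-1$ copies of $a_1$, and it gives $m=3d+1$. When $n=2$ there is a nonzero bracket of $c_{2,5}$ with $d-3$ copies of $a_1$, and it gives $m=3d+2$.
\end{proof}

\subsection{Further questions}
Rational coefficients were used both for the Eulerian idempotent and to divide by binomial coefficients in Lemma \ref{lem:table}. Picard rank one was used to reduce the generation locus to a line. Neither restriction seems easy to remove.

\begin{question}
What is the torsion in the integral cohomology of $\Irr_{d,n}$?
\end{question}

\begin{question}
Is there an equally explicit description for prime divisors on $\PP^a\times\PP^b$, where the generation locus is two-dimensional?
\end{question}

\end{document}
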